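\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathfrak{C}}
\newcommand{\cD}{\mathfrak{D}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Beyond the square root in Neumann's lemma]{Beyond the square root in the quantitative Neumann lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cC(r)$ be the least number of cosets of infinite index subgroups that cover the ball of radius $r$ in an infinite, finitely generated group. We prove that $\cC(r)$ always has order at least $r^{2/3}$, improving the bound $\sqrt r$ of Gorokhovsky, Matte Bon and Tamuz. For groups with enough finite $p$-quotients we prove $\cC(r)>r/p$, and deduce that $\cC(r)$ is linear for the Grigorchuk group. We also construct groups in which covers that use many subgroups are far smaller than covers that use only one.
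\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is an infinite group, $S$ is a finite symmetric generating set, and $B_r$ is the set of elements of word length $|g|\le r$. By a lemma of B.~H.~Neumann \cite{neumann}, finitely many cosets of subgroups of infinite index (c.i.i.s, for short) never exhaust $G$. To measure how soon an uncovered element appears, Gorokhovsky, Matte Bon and Tamuz \cite{GMT} introduced the \emph{coset covering function}
\[
 \cC_{G,S}(r)=\min\{N : B_r \text{ is contained in a union of $N$ c.i.i.s}\}.
\]
Their main theorem is that $\cC_{G,S}(r)\ge \sqrt r/(4|S|)$ for every $(G,S)$. They also show that the function is linear for groups with a cautious random walk, and exponential for groups with property (T). To our knowledge their universal bound has not been improved. Our main result improves both its exponent and its dependence on $S$.

\begin{maintheorem}\label{thm:main}
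Every infinite, finitely generated group $(G,S)$ satisfies
\[
 \cC_{G,S}(r)\ge \frac{r^{2/3}}{4|S|^{1/3}}\qquad\text{for all } r.
\]
\end{maintheorem}

The argument of \cite{GMT} is that a random walk is likely to be outside $N$ given c.i.i.s after order $N^2$ steps. We use the Chebyshev polynomial method of Carne \cite{carne} to replace the law of this walk by a \emph{signed} measure on a ball of radius of order $N^{3/2}$. The two measures agree on every coset of every subgroup, up to an error small enough to survive the $2^N$ terms of inclusion--exclusion. A related count of $2^N$ multilinear monomials is behind Sambale's recent theorem \cite{sambale} that $2^N$ translates of the complement of $N$ cosets cover the group, provided this complement is nonempty. Our method gives a bound of order $r/\sqrt{\log r}$ for covers of bounded multiplicity; see Corollary~\ref{cor:refined}.

The second result is a linear bound under an algebraic hypothesis. Given a prime $p$, say that $G$ \emph{has enough $p$-quotients} if each finitely generated subgroup of infinite index has images of arbitrarily large index in the finite $p$-group quotients of $G$. This holds if every element has $p$-power order and $G$ is subgroup separable, meaning that each finitely generated subgroup is an intersection of subgroups of finite index. Examples are the first Grigorchuk group, with $p=2$ \cite{GW}, the Gupta--Sidki $3$-group \cite{garrido}, and all torsion GGS groups on the $p$-ary tree \cite{FL}.

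\begin{maintheorem}\label{thm:p}
If an infinite, finitely generated group $(G,S)$ has enough $p$-quotients, then $\cC_{G,S}(r)>r/p$ for all $r$. For the Grigorchuk group with its standard generators,
\[
 r/2<\cC_{G,S}(r)\le r+1.
\]
\end{maintheorem}

This solves \cite[Problem 1.3]{GMT}, which asks for an estimate of $\cC$ for the Grigorchuk group. The proof is a polynomial method in characteristic $p$. We show in Proposition~\ref{prop:barrier} that the result cannot be obtained by a union bound for any fixed probability measure on the ball.

Our last result concerns the function $\cD_{G,S}(r)$ of \cite{GMT}, which is defined like $\cC_{G,S}(r)$, except that all the cosets must be right cosets of a single subgroup. Thus $\cC_{G,S}\le \cD_{G,S}$, and \cite[Question 1.2]{GMT} asks whether the two can have different orders of growth.\footnote{The quotient in that question is printed as $\cC_{G,S}(r)/\cD_{G,S}(cr)$. Since $\cC_{G,S}\le\cD_{G,S}$, we read it as the reciprocal.} They can.

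\begin{maintheorem}\label{thm:gap}
For every $\beta>2$ there are an infinite, finitely generated group $(G,S)$ and constants $c_1,c_2>0$ such that, for all $r\ge1$,
\[
 \cC_{G,S}(r)\le c_1r^2\qquad\text{and}\qquad \cD_{G,S}(r)\ge c_2r^\beta .
\]
\end{maintheorem}

\subsection{Open questions}
We do not know whether the exponent $2/3$ is optimal. In particular, we do not settle \cite[Question 1.1]{GMT}, which asks whether $\cC$ can be sublinear. The proof of Theorem~\ref{thm:p} suggests a finite form of that problem.

\begin{question}\label{q:finite}
Is there an absolute constant $c$ with the following property? Given cosets $H_1g_1,\dots,H_Ng_N$ in a finite group $Q$ with a symmetric generating set, some $g\in Q$ satisfies
\[
 |g|+\sum_{i\,:\,g\in H_ig_i}[Q:H_i]\le cN .
\]
\end{question}

For $p$-groups one may take $c=p$, by Proposition~\ref{prop:finite}. Since free groups are subgroup separable, a positive answer would give a linear lower bound on $\cC$ for free groups, and hence for all groups.

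\section{Preliminaries}

When $(G,S)$ is understood we write $\cC$ and $\cD$ without subscripts. A \emph{coset} is a right coset of an arbitrary subgroup, possibly $G$ itself. A nonempty intersection of cosets is again a coset. Groups act on the right.

The Schreier graph of a subgroup $H$ has vertex set $H\backslash G$, with $x$ joined to $xs$ for each $s\in S$. Changing the base point amounts to conjugating $H$, so $\cD(\rho)$ is the least number of vertices in a ball of radius $\rho$ of an infinite Schreier graph. These graphs are connected, and therefore $\cD(\rho)\ge\rho+1$.

\subsection{Random walks on coset spaces}
Let
\[
 \mu=\frac12\delta_e+\frac1{2|S|}\sum_{s\in S}\delta_s ,
\]
and let $\mu^n$ be its $n$th convolution power, which is supported on $B_n$. For any subgroup $H$, the operator $Pf(x)=\sum_g\mu(g)f(xg)$ on $\ell^2(H\backslash G)$ is self-adjoint, has spectrum in $[0,1]$, and satisfies
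\begin{equation}\label{eq:coefficient}
 \mu^n(Hg)=\langle P^n\delta_{Hg},\delta_H\rangle .
\end{equation}

The first claim is a standard heat kernel estimate; compare \cite{BCG} and \cite[Lemma 3.4]{lyons}. We include the proof for the sake of the constants.

\begin{claim}\label{clm:heat}
Suppose that every ball of radius $\rho$ in the Schreier graph of $H$ has at least $V$ vertices. Then for all $g\in G$ and $n\ge1$,
\[
 \mu^n(Hg)\le\max\left\{\frac2V,\ \frac{4|S|\rho}{n}\right\}.
\]
\end{claim}

\begin{proof}
The operator $P^n$ is positive semidefinite. By \eqref{eq:coefficient} and Cauchy--Schwarz, it is enough to bound $a=\langle P^n\delta_x,\delta_x\rangle$ for each vertex $x$. We may assume $a>2/V$.

Put $f=P^n\delta_x$, so that $f\ge0$, $\sum_yf(y)=1$ and $f(x)=a$. On $[0,1]$ we have $\lambda^{2n}(1-\lambda)\le\lambda^n/(2n)$, so the spectral theorem gives
\[
 \frac1{4|S|}\sum_y\sum_{s\in S}\big(f(y)-f(ys)\big)^2=\langle (I-P)f,f\rangle\le\frac a{2n}.
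\]
Some vertex $z$ within distance $\rho$ of $x$ has $f(z)\le1/V<a/2$. Each edge of a geodesic from $x$ to $z$ occurs at least twice in the double sum. Cauchy--Schwarz along this geodesic yields
\[
 \frac{a^2}4\le\big(f(x)-f(z)\big)^2\le\rho\cdot\frac{|S|a}{n},
\]
that is, $a\le4|S|\rho/n$.
\end{proof}

The next claim is obtained by truncating the Chebyshev expansion used in \cite{carne}. What matters for us is that one measure serves all subgroups at once.

\begin{claim}\label{clm:signed}
For all $n,r\ge1$ there is a signed measure $\nu$, supported on $B_r$, such that every coset $C$ satisfies
\[
 |\mu^n(C)-\nu(C)|\le2\ee^{-r^2/n}.
\]
\end{claim}

\begin{proof}
Let $Y+n$ be a binomial random variable with parameters $2n$ and $1/2$. Let $T_k$ be the Chebyshev polynomial of degree $k$, so that $T_k(\cos\theta)=\cos k\theta$. Writing $\lambda\in[0,1]$ as $\cos^2(\theta/2)$, we have
\[
 \lambda^n=\mathbb E[\cos Y\theta]=\sum_{k=-n}^n\mathbb P[Y=k]\,T_{|k|}(2\lambda-1).
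\]
Let $q(\lambda)=\sum_{j=0}^rb_j\lambda^j$ be the sum of the terms with $|k|\le r$. By Hoeffding's inequality,
\[
 \sup_{\lambda\in[0,1]}|\lambda^n-q(\lambda)|\le\mathbb P[|Y|>r]\le2\ee^{-r^2/n}.
\]
Set $\nu=\sum_{j=0}^rb_j\mu^j$. By \eqref{eq:coefficient},
\[
 \mu^n(Hg)-\nu(Hg)=\langle(P^n-q(P))\delta_{Hg},\delta_H\rangle,
\]
and $\|P^n-q(P)\|\le2\ee^{-r^2/n}$ by the spectral theorem.
\end{proof}

\subsection{Polynomial functions on finite \texorpdfstring{$p$}{p}-groups}
Let $Q$ be a finite $p$-group with a symmetric generating set. For $f\colon Q\to\F_p$ and $h\in Q$, put $\partial_hf(g)=f(gh)-f(g)$. Define an increasing sequence of vector spaces by
\[
 \mathcal P_{-1}=0,\qquad \mathcal P_d=\{f:\partial_hf\in\mathcal P_{d-1}\text{ for all }h\in Q\}.
\]
Thus $\mathcal P_0$ consists of the constants, and $\mathcal P_d$ plays the role of the polynomials of degree at most $d$. This filtration is dual to the powers of the augmentation ideal, studied by Jennings \cite{jennings}. The following properties are classical; see \cite{AM} for the use of this notion of degree on abelian groups.

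\begin{claim}\label{clm:degree}
Let $a,b,d\ge0$.
\begin{enumerate}
\item If $f\in\mathcal P_a$ and $f'\in\mathcal P_b$, then $ff'\in\mathcal P_{a+b}$.
\item If $f\in\mathcal P_d$ vanishes on the ball of radius $d$, then $f=0$.
\item If $[Q:H]=q$, then $\one_{Hg}\in\mathcal P_{q-1}$ for all $g\in Q$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (1) follows by induction on $a+b$ from the identity
\[
 \partial_h(ff')=(\partial_hf)f'+f(\partial_hf')+(\partial_hf)(\partial_hf').
\]

Part (2) is clear for $d=0$. For $d\ge1$ and any generator $s$, the function $\partial_sf\in\mathcal P_{d-1}$ vanishes on the ball of radius $d-1$, so it is zero by induction. Hence $f$ is constant, and so $f=0$.

For (3), let $W$ be the $q$-dimensional space of functions that are constant on each right coset of $H$. It is invariant under right translations. Every nonzero representation of $Q$ over $\F_p$ has a nonzero fixed vector, so there is a complete flag $0=W_0\subset\dots\subset W_q=W$ with $\partial_hW_j\subseteq W_{j-1}$ for all $h$. By induction, $W_j\subseteq\mathcal P_{j-1}$.
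\end{proof}

Call an integer-valued function $\Phi\colon Q\to\Z$ \emph{admissible} if for every $d\ge0$ the function $g\mapsto\binom{\Phi(g)}d\bmod p$ lies in $\mathcal P_d$. Here $\binom md$ is the coefficient of $t^d$ in $(1+t)^m$, also when $m$ is negative.

\begin{claim}\label{clm:admissible}
Every integer linear combination of functions of the form $[Q:H]\one_{Hg}$ is admissible.
\end{claim}

\begin{proof}
Consider the formal power series $1+\sum_{d\ge1}f_dt^d$ with $f_d\in\mathcal P_d$. By Claim~\ref{clm:degree}(1) they form a group under multiplication. A function $\Phi$ is admissible exactly when $(1+t)^\Phi$, reduced modulo $p$, belongs to this group. So the admissible functions form a group under addition. Finally, $q=[Q:H]$ is a power of $p$, whence
\[
 (1+t)^{q\one_{Hg}}\equiv1+\one_{Hg}\,t^q\pmod p .
\]
By Claim~\ref{clm:degree}(3), the function $q\one_{Hg}$ is admissible.
\end{proof}

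\section{Proofs}

We first prove the universal bound, by comparing the masses that $\mu^n$ and $\nu$ give to the uncovered set.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r\ge1$, and let $C_1,\dots,C_N$ be c.i.i.s that cover $B_r$. The only coset containing $B_1$ is $G$, so $N\ge2$. Put
\[
 A=G\setminus(C_1\cup\dots\cup C_N),\qquad n=32|S|N^2 .
\]
Claim~\ref{clm:heat}, with $\rho=V=4N$, gives $\mu^n(C_i)\le1/(2N)$ for each $i$. Hence $\mu^n(A)\ge1/2$. On the other hand, the measure $\nu$ of Claim~\ref{clm:signed} is supported on $B_r$, so $\nu(A)=0$.

For $I\subseteq\{1,\dots,N\}$ let $C_I=\bigcap_{i\in I}C_i$, with $C_\emptyset=G$. Each $C_I$ is empty or a coset, and $\one_A=\sum_I(-1)^{|I|}\one_{C_I}$. Therefore
\[
 \frac12\le\mu^n(A)-\nu(A)\le\sum_I|\mu^n(C_I)-\nu(C_I)|\le2^{N+1}\ee^{-r^2/n}.
\]
Taking logarithms, we get
\[
 r^2\le n(N+2)\log2\le2nN=64|S|N^3,
\]
which is the required inequality.
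\end{proof}

The same proof gives more when the Schreier graphs grow quickly, or when the cosets overlap little.

\begin{theorem}\label{thm:refined}
Let $r\ge1$. Suppose that $N$ c.i.i.s cover $B_r$, and that no element of $B_r$ lies in more than $K$ of them. If $\cD(\rho)\ge4N$, then
\[
 r^2\le16|S|\rho N\min\{N,\ 2K\log(N+1)\}.
\]
\end{theorem}

\begin{proof}
Keep the notation of the previous proof, but take $n=8|S|\rho N$. Claim~\ref{clm:heat} again gives $\mu^n(A)\ge1/2$, and as before $r^2\le2nN$.

For the other bound, let $k$ be the even one of $K$ and $K+1$, and put
\[
 F=\sum_{|I|\le k}(-1)^{|I|}\one_{C_I}.
\]
Then $F=1$ on $A$. At an element lying in exactly $m\ge1$ of the cosets, $F$ takes the value $\sum_{j\le k}(-1)^j\binom mj=\binom{m-1}k$. Thus $F\ge\one_A$ everywhere, and $F=0$ on $B_r$. The sum defining $F$ has at most $(N+1)^{K+1}$ terms, so
\[
 \frac12\le\int F\,d\mu^n-\int F\,d\nu\le2(N+1)^{K+1}\ee^{-r^2/n}.
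\]
Hence $r^2\le n(K+3)\log(N+1)\le4nK\log(N+1)$.
\end{proof}

\begin{corollary}\label{cor:refined}
If $\cD(r)\ge cr^d$ for some $c,d>0$ and all $r$, then $\cC(r)\ge c'r^{2d/(2d+1)}$ for some $c'>0$. In any $(G,S)$ and for any $r\ge1$, a cover of $B_r$ by c.i.i.s in which no element of $B_r$ is covered more than $K$ times has size
\[
 N\ge\frac r{12\sqrt{|S|K\log(r+1)}}.
\]
\end{corollary}

\begin{proof}
For the first assertion take $\rho=\lceil(4N/c)^{1/d}\rceil$ in Theorem~\ref{thm:refined}. For the second we may assume $N\le r$, and then $\rho=4N$ gives $r^2\le128|S|KN^2\log(r+1)$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} only needs the subgroups to have index at least $4N$. So if $N$ arbitrary cosets cover a ball of radius greater than $8|S|^{1/2}N^{3/2}$, then one of the subgroups has index less than $4N$. This holds in finite groups as well.
\end{remark}

\subsection{Groups with enough \texorpdfstring{$p$}{p}-quotients}
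The lower bound in Theorem~\ref{thm:p} comes from a statement about finite groups. We weight each coset by its index and average the total weight along a normal series. At each step of the series we restrict to the points where the average is smallest. Lowering it by $\delta$ in this way will cost only $p\delta$ in degree.

\begin{proposition}\label{prop:finite}
Let $Q$ be a finite $p$-group with a symmetric generating set, and let $H_1g_1,\dots,H_Ng_N$ be cosets in $Q$. Then some $g\in Q$ satisfies
\[
 \frac{|g|}p+\sum_{i\,:\,g\in H_ig_i}[Q:H_i]\le N .
\]
\end{proposition}

\begin{proof}
Choose normal subgroups $Q=K_0>K_1>\dots>K_\ell=\{e\}$ of $Q$ with $[K_j:K_{j+1}]=p$. Let
\[
 \Phi=\sum_{i=1}^N[Q:H_i]\one_{H_ig_i},
\]
and let $\Phi_j(g)$ be the average of $\Phi$ over $gK_j$. The set $gK_j\cap H_ig_i$ has $|H_i\cap K_j|$ elements if $g\in H_iK_jg_i$, and is empty otherwise. Hence
\begin{equation}\label{eq:average}
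 \Phi_j=\sum_{i=1}^N[Q:H_iK_j]\one_{H_iK_jg_i}.
\end{equation}
In particular $\Phi_j$ is integer-valued, $\Phi_0=N$ and $\Phi_\ell=\Phi$.

We construct, for $j=0,\dots,\ell$, an integer $a_j\le N$ and a nonzero function $F_j\colon Q\to\F_p$ such that
\begin{enumerate}
\item[(a)] $F_j$ is constant on each coset of $K_j$;
\item[(b)] $\Phi_j=a_j$ on the support of $F_j$;
\item[(c)] $F_j\in\mathcal P_{p(N-a_j)}$.
\end{enumerate}
Start with $a_0=N$ and $F_0=1$. Suppose that $a_j$ and $F_j$ are given, with $j<\ell$, and let $\Omega$ be the support of $F_j$. By (a), $\Omega$ is a union of cosets of $K_j$. Each of these splits into $p$ cosets of $K_{j+1}$, and by (b) the $p$ corresponding values of $\Phi_{j+1}$ have mean $a_j$. Put
\[
 a_{j+1}=\min_\Omega\Phi_{j+1},\qquad\delta=a_j-a_{j+1}\ge0,\qquad b=a_j+(p-1)\delta .
\]
If $p$ numbers have mean $a_j$ and are all at least $a_j-\delta$, then they are all at most $b$. So on $\Omega$ we have
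\[
 0\le b-\Phi_{j+1}\le p\delta,
\]
with equality on the right exactly where $\Phi_{j+1}=a_{j+1}$. Define
\[
 F_{j+1}=F_j\cdot\binom{b-\Phi_{j+1}}{p\delta}\bmod p .
\]
On $\Omega$, the binomial coefficient is $1$ where $\Phi_{j+1}=a_{j+1}$ and $0$ elsewhere. Thus $F_{j+1}$ is nonzero and satisfies (a) and (b). The function $b\one_Q-\Phi_{j+1}$ is admissible, by \eqref{eq:average} and Claim~\ref{clm:admissible}. So the binomial coefficient lies in $\mathcal P_{p\delta}$, and Claim~\ref{clm:degree}(1) gives (c).

By Claim~\ref{clm:degree}(2), there is a $g$ with $F_\ell(g)\ne0$ and $|g|\le p(N-a_\ell)$. By (b) we have $a_\ell=\Phi(g)$, so $|g|/p+\Phi(g)\le N$.
\end{proof}

\begin{proof}[Proof of the general bound in Theorem~\ref{thm:p}]
Suppose that the c.i.i.s $H_1g_1,\dots,H_Ng_N$ cover $B_r$. They still do so if we replace $H_i$ by the subgroup generated by $H_i\cap B_rg_i^{-1}$. We may therefore assume that each $H_i$ is finitely generated.

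For each $i$ choose a finite $p$-quotient of $G$ in which the image of $H_i$ has index greater than $N$. Let $Q$ be the image of $G$ in the product of these quotients, generated by the image of $S$. Then $Q$ is a finite $p$-group in which the images of all the $H_i$ have index greater than $N$. The element given by Proposition~\ref{prop:finite} therefore lies in the image of none of the cosets, and it has length at most $pN$. It lifts to an uncovered element of $B_{pN}$. Hence $r<pN$.
\end{proof}

\subsection{The Grigorchuk group}
We use the usual notation for an automorphism $g$ of the rooted tree of words over a finite alphabet. Its \emph{section} $g_v$ at a vertex $v$ is defined by $(vw)g=(vg)(wg_v)$, and $(gh)_v=g_vh_{vg}$. Suppose that $G$ acts transitively on each level of the tree. Then every infinite word has an infinite orbit, and so for any infinite words $\zeta,\zeta'$ the set
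\[
 C(\zeta,\zeta')=\{g\in G:\zeta g=\zeta'\}
\]
is empty or a c.i.i. We write $\xi$ for the infinite word $111\cdots$.

The Grigorchuk group acts on words over $\{0,1\}$, transitively on each level, and is generated by four involutions $a,b,c,d$. The generator $a$ changes the first letter. The generators $b,c,d$ fix the first letter, and their sections at $0$ and $1$ are $(a,c)$, $(a,d)$ and $(e,b)$ respectively. The group is a $2$-group \cite{grigorchuk} and is subgroup separable \cite{GW}, so $\cC(r)>r/2$.

Each of $b,c,d$ either fixes a given infinite word or changes only the letter that follows its first $0$. So in the Schreier graph of the orbit of $\xi$, each vertex has at most two neighbours other than itself, and $\xi$ has just one. Hence $|\xi B_r|\le r+1$, which gives $\cC(r)\le r+1$. This completes the proof of Theorem~\ref{thm:p}.

We now show that no probability measure on the ball witnesses the linear bound. Let $\eta\approx0.811$ be the real root of $X^3+X^2+X-2$, and let $\alpha=\log2/\log(2/\eta)\approx0.767$.

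\begin{proposition}\label{prop:barrier}
There is an $\varepsilon>0$ such that, for every $r\ge1$, every probability measure on the ball $B_r$ of the Grigorchuk group gives mass at least $\varepsilon r^{-\alpha}$ to some c.i.i.
\end{proposition}

\begin{proof}
Bartholdi \cite[\S4]{bartholdi} assigns weights in $(0,1)$ to $a,b,c,d$ so that the weighted word length satisfies $\|g_0\|+\|g_1\|\le\eta(\|g\|+\|a\|)$ whenever $g$ fixes the first level. For any $g$, this applies to $g$ or to $ga$, and these have the same sections at $0$ and $1$. So $\|g_0\|+\|g_1\|\le\eta\|g\|+2$ for all $g$, and by induction
\[
 \sum_{v\in\{0,1\}^k}\|g_v\|\le\eta^k\|g\|+2^{k+1}.
\]
Let $k\ge0$ be least with $(2/\eta)^k\ge r$, so that $2^k\le2r^\alpha$. For $g\in B_r$ the right-hand side is at most $3\cdot2^k$. Thus at least half of the sections $g_v$ have $\|g_v\|\le6$, and so lie in $B_L$ for an absolute constant $L$.

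Consider the sets $C(v\xi,w\zeta)$, indexed by $v,w\in\{0,1\}^k$ and $\zeta\in\xi B_L$. There are at most $(L+1)4^k$ indices, and each $g\in B_r$ is covered at least $2^{k-1}$ times. Under any probability measure on $B_r$, one of these sets therefore has mass at least $2^{-k-1}/(L+1)\ge r^{-\alpha}/(4L+4)$.
\end{proof}

\subsection{Covers by cosets of a single subgroup}
To prove Theorem~\ref{thm:gap} we use branch groups of the kind constructed by P.~M.~Neumann \cite{pmneumann} and Segal \cite{segal}.

Fix an integer $d\ge12^{3\beta}$, and consider the tree of words over $\{1,\dots,d\}$. Let the alternating group $\mathrm{Alt}(d)$ act on the first letter. For $a\in\mathrm{Alt}(d)$, let $\tilde a$ be the automorphism that fixes the first letter and has section $\tilde a$ at $1$, section $a$ at $2$, and trivial sections at $3,\dots,d$. The map $a\mapsto\tilde a$ is a homomorphism. Let $G$ be the group generated by
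\[
 S=\{a,\tilde a: a\in\mathrm{Alt}(d)\}.
\]
Sections of elements of $S$ lie in $S$, so sections of elements of $G$ lie in $G$. Since $d\ge5$, every element of $\mathrm{Alt}(d)$ is a commutator in $\mathrm{Alt}(d)$ \cite{miller}. Hence every element of $S$ is a commutator of two elements of $S$.

For a vertex $v$, let $h^{[v]}$ denote the automorphism that acts as $h$ on the subtree below $v$ and fixes all other vertices. Put $G^{[v]}=\{h^{[v]}:h\in G\}$. For distinct vertices of one level these groups commute, and $g^{-1}G^{[v]}g=G^{[vg]}$ for $g\in G$.

\begin{claim}\label{clm:branch}
Let $v,w$ be vertices of level $k$. Then $s^{[v]}\in B_{12^k}$ for all $s\in S$, and $vg=w$ for some $g\in B_{12^k}$.
\end{claim}

\begin{proof}
We have $\tilde a=\tilde a^{[1]}a^{[2]}$. Conjugating by the $2$-transitive group $\mathrm{Alt}(d)$ shows that $\tilde a^{[i]}a^{[j]}\in B_3$ for all letters $i\ne j$. For distinct letters $i,j,l$,
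\[
 \big[\tilde a^{[i]}a^{[j]},\,\tilde b^{[i]}b^{[l]}\big]=[\tilde a,\tilde b]^{[i]},
 \qquad
 \big[\tilde a^{[j]}a^{[i]},\,\tilde b^{[l]}b^{[i]}\big]=[a,b]^{[i]}.
\]
So $s^{[i]}\in B_{12}$ for all $s\in S$, and the first assertion follows by induction on $k$. To move $v$ to $w$, correct its letters from left to right, using elements $a^{[u]}$ with $u$ of level $0,1,\dots,k-1$ in turn. The total length is at most $1+12+\dots+12^{k-1}\le12^k$.
\end{proof}

In particular, $G$ is transitive on each level, and is infinite.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We begin with the bound on $\cC$. A generator has at most two nontrivial sections on each level, so an element of $B_r$ has at most $2r$. Choose $k$ with $2r<d^k\le2dr$. Every $g\in B_r$ has a trivial section at some vertex $v$ of level $k$, and then $(v\xi)g=(vg)\xi$. So the sets $C(v\xi,w\xi)$, with $v$ and $w$ of level $k$, cover $B_r$, and
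\[
 \cC(r)\le d^{2k}\le4d^2r^2 .
\]

For the bound on $\cD$ we use a quantitative form of a commutator argument that is familiar from the study of confined subgroups of branch groups; see Le Boudec and Matte Bon \cite{LBMB}. Fix $k\ge0$ and a subgroup $H$ of infinite index. Let $V$ be the number of cosets $Hg$ with $g\in B_{12^k}$, and let $\Sigma$ be the set of vertices $v$ of level $k$ with $G^{[v]}\not\le H$.

The stabilizer of level $k$ has finite index in $G$ and is the product of the groups $G^{[v]}$, so $\Sigma$ is nonempty. Also $\Sigma$ is $H$-invariant, so $\Sigma g$ depends only on $Hg$. By Claim~\ref{clm:branch}, the sets $\Sigma g$ with $g\in B_{12^k}$ cover the level. Hence
\begin{equation}\label{eq:sigma}
 V|\Sigma|\ge d^k .
\end{equation}

For each $v\in\Sigma$ there is an $s\in S$ with $s^{[v]}\notin H$. Writing $s$ as a commutator of two generators and using Claim~\ref{clm:branch}, we find $x_v,y_v\in G^{[v]}\cap B_{12^k}$ with $[x_v,y_v]\notin H$. Suppose that the map $v\mapsto(Hx_v,Hy_v)$ took the same value at three distinct vertices $u,v,w\in\Sigma$. Then $H$ would contain $x_ux_v^{-1}$ and $y_uy_w^{-1}$, and hence their commutator, which equals $[x_u,y_u]$. This is a contradiction, so $|\Sigma|\le2V^2$.

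Together with \eqref{eq:sigma} this gives $2V^3\ge d^k\ge12^{3\beta k}$. Since $H$ was arbitrary, $\cD(12^k)\ge2^{-1/3}12^{\beta k}$. By monotonicity, $\cD(r)\ge2^{-1/3}(r/12)^\beta$ for all $r\ge1$.
\end{proof}

\end{document}
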